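# Perturbation of an eigenvalue from a dense point spectrum: the optimal regularity in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a semibounded operator with $O(E^p)$ eigenvalues below $E$, where $p<1$. Let $V(t)$ be a bounded symmetric periodic perturbation of class $C^r$, with $r\ge0$ and $r>p-\frac12$. We show that, for almost every $\omega$, each simple eigenvalue of $-\mathrm i\partial_t+H$ continues to an eigenvalue of $-\mathrm i\partial_t+H+\beta V(\omega t)$ for $\beta$ in a set of density one at the origin, with Rayleigh–Schrödinger asymptotics. Neither a gap condition nor a nondegeneracy condition is needed. Moreover, for every $\beta$ the whole spectrum is pure point for almost every $\omega$. Both conclusions can fail if $r<p-\frac12$. The order of the expansion of the eigenvector is optimal too, up to an endpoint.

## 1. Introduction

The stability of a periodically driven quantum system is governed by its Floquet Hamiltonian $-\mathrm i\partial_t+H+\beta V(\omega t)$. When $H$ has a discrete spectrum, the unperturbed eigenvalues are dense in the real line for almost every frequency $\omega$, and the Rellich–Kato theory [12] does not apply. We first recall the results closest to this paper.

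Bellissard [2] adapted the KAM algorithm to the pulsed rotor, and Combescure [4] adapted it to the harmonic oscillator. Duclos and Šťovíček [7] treated an abstract $H$ with growing gaps and a finitely differentiable $V$. Extensions to unbounded and quasi-periodic perturbations followed, starting with [1].

As regards regularity in time, the best result we know is that of Duclos, Lev, Šťovíček and Vittot [6]. It requires $V$ to be small in a norm which involves $r$ time derivatives and a sum over matrix entries. It then gives a pure point spectrum outside a set of frequencies whose measure is bounded by a multiple of that norm. For eigenvalues $E_k=k^2$ it needs $r>\frac32$. The authors of [6] point out that the minimal regularity was not known.

The adiabatic method of Howland [10], Nenciu [13] and Joye [11] needs no smallness, but it excludes only the absolutely continuous spectrum. Howland also obtained a pure point spectrum after adding independent random parameters to $H$ [9, 10].

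Duclos, Šťovíček and Vittot [8] followed a single eigenvalue, keeping $\omega$ fixed and varying $\beta$. They assume gaps of size at least $k^\alpha$, a regularity $r\ge2$ with $r>16/\alpha$, and a nonzero second Rayleigh–Schrödinger coefficient $\lambda_2$. They obtain a perturbed eigenvalue on a set of density one, with an expansion to any order $\ell<r\alpha/4-2$.

Here we remove the condition on $\lambda_2$, replace the gap condition by a bound on the counting function, and determine the critical regularity. In the setting of [8] the new requirement is $r>\frac{1-\alpha}{2(1+\alpha)}$. Thus Hölder exponent $\frac12$ suffices for all $\alpha>0$, and boundedness suffices for $\alpha>1$.

We cut the spectrum of $H$ into blocks, add them one at a time, and follow the spectral measure of the unperturbed eigenvector. Several ingredients are borrowed. Decoupling along a sparse sequence of cuts goes back to Howland [9] and Simon and Spencer [15]. Spectral averaging is taken from the theory of random operators [16, 3]; we apply it to the difference of two Floquet Hamiltonians, which is monotone in the period. Averaging in a parameter was used to gain half a derivative by Denisov [5]. The separate treatment of the few nearly resonant indices is inspired by [8].

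The results are stated in Section 2. Sections 3–6 contain the main construction and prove the statement on the pure point spectrum. Sections 7 and 8 treat the perturbation series. The counterexamples are built in Appendices A and B.

## 2. The problem and the result

After rescaling the time we work in $\mathcal K=L^2(\mathbb T,dt/2\pi)\otimes\mathcal H$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, with
$$K=\omega D+H,\qquad D=-\mathrm i\partial_t .$$
The operator $H$ has eigenvalues $E_1\le E_2\le\dots$ and an orthonormal eigenbasis $(e_k)$. We assume that, for some $0<p<1$,
$$\#\{k;\ E_k\le E\}\le CE^p\qquad(E\ge1). \tag{2.1}$$
The gap condition of [8],
$$E_{k+1}-E_k\ge C_E(k+1)^\alpha,\qquad C_E,\alpha>0, \tag{2.2}$$
implies (2.1) with $p=1/(1+\alpha)$.

The function $V(t)$ is $2\pi$-periodic, strongly measurable, symmetric and uniformly bounded. We say that it is of class $C^r$, $r\ge0$, if for every $\Delta>0$ there is a trigonometric polynomial $V_\Delta$ of degree at most $\Delta$ with
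$$\sup_t\|V(t)-V_\Delta(t)\|\le C(1+\Delta)^{-r}. \tag{2.3}$$
For $r=0$ this is no restriction. By Jackson's theorem the class contains the $r$ times strongly continuously differentiable functions, and the Hölder class when $r$ is not an integer.

For $\eta=(n,k)$ put $f=e^{\mathrm int}e_k$, $F=\omega n+E_k$ and $Q=1-\langle f,\cdot\rangle f$. The Rayleigh–Schrödinger (RS) coefficients are defined by $g_0=f$ and
$$\lambda_\nu=\langle f,Vg_{\nu-1}\rangle,\qquad (K-F)g_\nu=-QVg_{\nu-1}+\sum_{i=1}^{\nu-1}\lambda_ig_{\nu-i}, \tag{2.4}$$
with $g_\nu\in\operatorname{Dom}K\cap\operatorname{Ran}Q$. If $g_1,\dots,g_\ell$ exist, Wigner's rule extends the list to $\lambda_1,\dots,\lambda_{2\ell+1}$. These are the Taylor coefficients of the Rayleigh quotient of $K+\beta V$ at the vector $\sum_{\nu\le\ell}\beta^\nu g_\nu$.

**Theorem 2.1.** *Suppose that $H$ obeys (2.1) and $V\in C^r$, with $r\ge0$ and $r>p-\frac12$. Let $\ell\ge1$ be the greatest integer such that*
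$$\ell<\frac{2r+1}{2p}+\frac12 .$$
*Then the following holds for almost all $\omega>0$ and every $\eta=(n,k)$ with $E_k$ simple. The vectors $g_1,\dots,g_\ell$ exist, and there are $\delta>0$, a measurable set $I\subset\mathbb R$, and functions $F(\beta)$, $f(\beta)$ on $I$ such that*

1. *$F(\beta)$ is a simple eigenvalue of $K+\beta V$ with eigenvector $f(\beta)$, and $\langle f,f(\beta)\rangle=1$;*
2. *$|[-s,s]\setminus I|=O(s^{1+\delta})$ as $s\downarrow0$;*
3. *as $\beta\to0$ in $I$,*
$$f(\beta)=f+\sum_{\nu=1}^{\ell}\beta^\nu g_\nu+O(|\beta|^{\ell+\delta}),\qquad F(\beta)=F+\sum_{\nu=1}^{2\ell+1}\beta^\nu\lambda_\nu+O(|\beta|^{2\ell+1+\delta}).$$

**Theorem 2.2.** *Under the same assumptions on $H$ and $V$, for every $\beta\in\mathbb R$ the operator $K+\beta V$ has pure point spectrum for almost all $\omega>0$. Hence, for almost all $\omega$, it has pure point spectrum for almost all $\beta$.*

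**Theorem 2.3.** *Let $0<p<1$, $\alpha=1/p-1$ and $r\ge0$. For each of the following statements there exist $H$ obeying (2.2), $V\in C^r$ and $\eta$ such that it holds for almost all $\omega>0$. In (a) and (b) we assume $r<p-\frac12$.*

*(a) There is a sequence $b_i\downarrow0$ such that $|\langle f,x\rangle|\to0$ as $i\to\infty$, uniformly over all normalized eigenvectors $x$ of $K+\beta V$ with $b_i/2\le|\beta|\le b_i$.*

*(b) The spectral measure of $f$ for $K+V$ is continuous.*

*(c) The equations (2.4) cannot be solved up to an order $\nu>\frac{2r+1}{2p}+\frac12$.*

Under (2.2) the bound on $\ell$ reads $\ell<(1+\alpha)(r+\frac12)+\frac12$, so Theorem 2.1 contains the statement of Theorem 2.1 of [8]. For a Schrödinger operator on an interval or a circle one has $p=\frac12$, and any Hölder exponent suffices. For $-\partial_x^2+|x|^a$ with $a>2$ one needs $r>1/a$.

Our null set of frequencies depends on $V$, whereas the one constructed in [8] depends only on $H$. Some such dependence is unavoidable at low regularity: Appendix B of [8] gives a continuous $V$, chosen after $\omega$, for which $\lambda_2$ diverges.

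We do not decide the endpoint $r=p-\frac12$, the case of equality in the bound on $\ell$, or the case $p\ge1$, of which [6] covers certain examples. In example (a) one has $\lambda_2=0$. We do not know whether $\lambda_2\ne0$ would lower the threshold in Theorem 2.1.

## 3. Cuts in the spectrum, splitting of the perturbation

Multiplying by $e^{-\mathrm int}$ and adding a constant to $H$, we may assume $Df=Hf=0$. We may also assume $0<|\beta|\le1$. We use the parameter $\tau=1/\omega$ in a fixed interval $\mathcal J=[\tau_1,\tau_2]$, where $\tau_1>0$ and $\tau_2\ge\tau_1+1$. Set
$$L=D+\tau(H+\beta V),\qquad Z=|D+\tau H+\mathrm i|,\qquad \sigma=r+\tfrac12>p .$$
Since $V$ is bounded, $\|Zx\|\le C(\|x\|+\|Lx\|)$, and the same holds for the restrictions of $L$ introduced below. We write $\langle y\rangle=(1+y^2)^{1/2}$. For a set $A$ of levels $k$, the projector $P_A$ projects onto $L^2(\mathbb T)\otimes\operatorname{span}\{e_k;\ k\in A\}$. In Sections 3–6 the constants $C$ are independent of $\tau$, $\beta$, $j$ and $\Delta_0$.

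**Lemma 3.1.** *There are arbitrarily large $\Delta_0$ for which, with $\Delta_j=4^j\Delta_0$, one can find $c_0\ge\max\{\Delta_0,|E_1|\}$ and $c_j\in[c_0+\Delta_j,c_0+2\Delta_j]$, $j\ge1$, with the following properties. One has $\operatorname{dist}(c_0,\operatorname{Spec}H)\ge\Delta_0$, and for all $j\ge0$ and $\Delta>0$*
$$\#\{k;\ |E_k-c_j|\le\Delta\}\le C\Delta^p,\qquad \operatorname{dist}(c_j,\operatorname{Spec}H)\ge\Delta_j^{1-p}/C. \tag{3.1}$$

*Proof.* Let $R$ be large. There are $O(R^p)$ eigenvalues below $3R$. Apply the Hardy–Littlewood maximal inequality to their counting measure. It gives $c_0\in[R,2R]$ having at most $C_1R^{p-1}\Delta$ eigenvalues within distance $\Delta$, for all $\Delta\le R$. Together with (2.1) this proves the assertions for $j=0$, with $\Delta_0=R^{1-p}/(2C_1)$.

Consequently $[c_0,c_0+3\Delta_j]$ contains $O(\Delta_j^p)$ eigenvalues. The same argument gives $c_j$ having at most $C\Delta_j^{p-1}\Delta$ eigenvalues within distance $\Delta\le\Delta_j$. For $\Delta>\Delta_j$ use the bound at $c_0$. ∎

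Block $0$ consists of the levels below $c_0$. Block $j\ge1$ consists of those between $c_{j-1}$ and $c_j$. Their projectors are denoted $P_j$, and we write $x_j=P_jx$ and $P_{<j}=\sum_{i<j}P_i$. Note that $c_j\le9c_{j-1}$.

We split $P_{<j}VP_j$ into *pieces* $W=P_AVP_B$, each with a *size* $\Delta$.

- For the *far piece*, $A$ is the union of the blocks $0,\dots,\max\{j-2,0\}$, $B$ is block $j$, and $\Delta=\Delta_j/8$.
- For $j\ge2$ the rest is $P_{j-1}VP_j$. Given a dyadic number $\Delta$, the pairs of levels whose larger distance from $c_{j-1}$ lies in $[\Delta,2\Delta[$ form two rectangles $A\times B$. These are the *near pieces* of size $\Delta$. By (3.1) they have $\#A\le C\Delta^p$, and they occur only for $\Delta_j^{1-p}/C\le\Delta\le C\Delta_j$.

In every case $\#B\le C\Delta^p$, and $|E_k-E_l|\ge\Delta$ for $k\in A$, $l\in B$. Write $W=W^{\rm lo}+W^{\rm hi}$, where $W^{\rm lo}=P_AV_{\tau_1\Delta/2}P_B$. The values of $D+\tau H$ at the two ends of a nonzero entry of $W^{\rm lo}$ differ by at least $\tau_1\Delta/2$. Therefore
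$$W^{\rm lo}=\Xi W^{\rm lo}+(1-\Xi)W^{\rm lo}\Xi,\qquad \Xi=\mathbf 1(Z\ge\tau_1\Delta/4). \tag{3.2}$$

**Lemma 3.2.** *For a piece of size $\Delta$,*
$$\int_{\mathcal J}\|Z^{-1/2}W^{\rm hi}Z^{-1/2}\|_{\rm HS}^2\,d\tau\le C\Delta^{p-2\sigma}\log^2(2+\Delta).$$

*Proof.* Let $w_{kl}(s)$ be the Fourier coefficients of the entries of $W^{\rm hi}$. The integrand equals
$$\sum_{k,l,s}|w_{kl}(s)|^2\sum_n\langle n+s+\tau E_k\rangle^{-1}\langle n+\tau E_l\rangle^{-1}.$$
The inner sum is at most $C\log(2+|y|)/\langle y\rangle$, where $y=s+\tau(E_k-E_l)$. Its integral is at most $C\Delta^{-1}\log^2(2+\Delta)$. Finally, $\sum_{k,s}|w_{kl}(s)|^2\le C\Delta^{-2r}$ for each of the $O(\Delta^p)$ levels $l\in B$. ∎

## 4. Averaging in the frequency

Let $L_j$ be the compression of $L$ to block $j$, and $L^{(j)}$ its compression to the blocks $0,\dots,j$. Let $\mu^{(j)}$ and $\mu$ be the spectral measures of $f$ for $L^{(j)}$ and $L$. Fix $M\ge1$ and set
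$$\theta=(1-p)\min\{\sigma-p,\tfrac12(1-p)\},\qquad 0<\delta\le\theta/6,\qquad \varepsilon_j=(|\beta|/\Delta_j)^\delta .$$
Constants may now depend on $M$ and $\delta$. **We assume from now on that $\varepsilon_1$ is sufficiently small.** This is achieved by taking either $\Delta_0$ large or $\beta$ small. For functions of $(\tau,\lambda)$ we write
$$\mathbb E_j(\cdot)=\int_{\mathcal J}d\tau\int_{|\lambda|\le M}(\cdot)\,d\mu^{(j-1)}(\lambda).$$

**Lemma 4.1.** *Let $Y_\tau\ge0$ be bounded operators on $\operatorname{Ran}P_j$ such that $Y_\tau\le CY_{\tau'}$ for $|\tau-\tau'|\le1/c_j$. Then, for $0<a\le6M$,*
$$\mathbb E_j\operatorname{Tr}\big(Y_\tau\mathbf 1(|L_j-\lambda|\le a)\big)\le Ca\int_{\mathcal J}\operatorname{Tr}(Z^{-1}Y_\tau Z^{-1})\,d\tau .$$

*Proof.* Write $\chi=\mathbf 1(|L_j-\lambda|\le a)$. We first show that, for a fixed $u\in\operatorname{Ran}P_j$,
$$\mathbb E_j\|\chi u\|^2\le Cac_j^{-1}\|u\|^2. \tag{4.1}$$
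On $\operatorname{Ran}P_{<j}\otimes\operatorname{Ran}P_j$ consider
$$\mathcal L_\tau=1\otimes L_j-L^{(j-1)}\otimes1=\mathcal L_0+\tau\mathcal A .$$
The bounded operator $\mathcal A$ differs from $\mathcal A_0=1\otimes H-H\otimes1$ by at most $2|\beta|\|V\|$. By (3.1) and the smallness of $\varepsilon_1$, the gap at $c_{j-1}$ exceeds $4|\beta|\|V\|$. Hence $\mathcal A\ge\mathcal A_0/2>0$.

Put $\phi=f\otimes u$. The function $\tau\mapsto\langle\phi,(\mathcal L_\tau-\mathrm ia)^{-1}\phi\rangle$ is holomorphic for $\operatorname{Im}\tau\le0$. It has a nonnegative imaginary part there and is bounded by $\langle\phi,\mathcal A^{-1}\phi\rangle/|\operatorname{Im}\tau|$. By the Herglotz representation, the integral of its imaginary part over $\mathbb R$ is at most
$$\pi\langle\phi,\mathcal A^{-1}\phi\rangle\le2\pi\|u\|^2/c_{j-1},$$
where we used $Hf=0$. Now (4.1) follows from $\mathbf 1(|y|\le a)\le2a\operatorname{Im}(y-\mathrm ia)^{-1}$ and
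$$\int\|\chi u\|^2d\mu^{(j-1)}(\lambda)=\langle\phi,\mathbf 1(|\mathcal L_\tau|\le a)\phi\rangle .$$

Divide $\mathcal J$ into intervals of length between $1/(2c_j)$ and $1/c_j$, and fix a point $\tau'$ in one of them. On this interval $Z$ is comparable, on the blocks $0,\dots,j$, with its value at $\tau'$. Write $Y_{\tau'}=\sum_i\langle v_i,\cdot\rangle v_i$ and $v_i=(D+\tau'H+\mathrm i)u_i$. Then $\sum_i\|u_i\|^2$ equals $\operatorname{Tr}(Z^{-1}YZ^{-1})$ at $\tau'$. Since
$$v_i=(L_j+\mathrm i)u_i-\tau\beta P_jVu_i+(\tau'-\tau)Hu_i ,$$
we have
$$\|\chi v_i\|\le C\big(\|\chi u_i\|+\|\chi P_jVu_i\|+\|\chi c_j^{-1}Hu_i\|\big).$$
Apply (4.1) to these three fixed vectors, each of norm $O(\|u_i\|)$. Then sum over $i$ and over the intervals. ∎

Let $Y_j$ be the sum of the following operators on $\operatorname{Ran}P_j$:

- $\Delta^{-p}(P_X+P_jVP_XVP_j)$, where $X$ is the set $B$ of a piece of $P_{<j}VP_j$, or the set $A$ of a near piece of $P_jVP_{j+1}$, and $\Delta$ is the size of that piece;
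- $\Delta^{2\sigma-p}(W^{\rm hi})^*Z^{-1}W^{\rm hi}$, for every piece $W$ of $P_{<j}VP_j$.

This family satisfies the hypothesis of Lemma 4.1. We have $\sum_n\langle n+\tau E_k\rangle^{-2}\le C$ and $\|P_XV(t)\|^2_{\rm HS}\le C\#X$, the latter norm being taken in $\mathcal H$. So each term of the first kind contributes $O(1)$ to $\operatorname{Tr}(Z^{-1}Y_jZ^{-1})$. By Lemma 3.2,
$$\int_{\mathcal J}\operatorname{Tr}(Z^{-1}Y_jZ^{-1})\,d\tau\le C\log^3\Delta_j. \tag{4.2}$$
With $\chi_j=\mathbf 1(|L_j|\le2M)$ and $d_j=\varepsilon_j\Delta_j^{-p}$, define
$$q_j(\lambda)=\frac{d_j}{\operatorname{dist}(\lambda,\operatorname{Spec}L_j)}+\varepsilon_j\operatorname{Tr}\frac{Y_j\chi_j}{|L_j-\lambda|}+\varepsilon_j\sum_W\Delta^{2\sigma-p}\|Z^{-1/2}W^{\rm hi}Z^{-1/2}\|^2_{\rm HS}.$$
The sum runs over the pieces of $P_{<j}VP_j$. For an empty block put $q_j=0$. The function $q_j$ is Borel in $(\tau,\beta,\lambda)$.

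**Proposition 4.2.** *We have $\mathbb E_j\mathbf 1(q_j>1)\le C\varepsilon_j^{1/2}$. Moreover, $\phi_j=\min\{1,(2-q_j)_+\}$ is Lipschitz in $\lambda$ with constant $4/d_j$.*

*Proof.* By Lemma 4.1 with $Y=P_j$, the set where $\operatorname{dist}(\lambda,\operatorname{Spec}L_j)\le3d_j$ has measure at most $Cd_j\Delta_j^p=C\varepsilon_j$. Outside it, decompose $|L_j-\lambda|$ dyadically between $d_j$ and $3M$. By Lemma 4.1, (4.2) and Lemma 3.2, the last two terms of $q_j$ have integral at most
$$C\varepsilon_j\log^4(\Delta_j/|\beta|)\le C\varepsilon_j^{1/2}.$$
Markov's inequality gives the first assertion. The second follows from $|q_j'|\le q_j/\operatorname{dist}(\lambda,\operatorname{Spec}L_j)\le q_j^2/d_j$. ∎

## 5. A priori estimates for the eigenvector equation

In this section $|\lambda|\le M$ and $\Theta_j=|L_j-\lambda|^{-1/2}$. By interpolation from $\|Z\langle L_j\rangle^{-1}\|\le C$,
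$$\|Z^{1/2}(1-\chi_j)\Theta_j\|\le C. \tag{5.1}$$
Suppose that $q_j(\lambda)\le2$. Then $\|\Theta_j\|^2\le2/d_j$. For a set $X$ occurring in $Y_j$ we have
$$(D+\tau H)P_X\chi_j=P_XL_j\chi_j-\tau\beta P_XV\chi_j ,$$
and hence
$$\|ZP_X\chi_j\Theta_j\|\le C\varepsilon_j^{-1/2}\Delta^{p/2}. \tag{5.2}$$
Combining this with (5.1), we get
$$\|Z^{1/2}P_X\Theta_j\|\le C\varepsilon_j^{-1/2}\Delta^{p/2},\qquad \|\Xi P_X\Theta_j\|\le C\varepsilon_j^{-1/2}\Delta^{-1/2}. \tag{5.3}$$
For a piece of $P_{<j}VP_j$ we also have
$$\|Z^{-1/2}W^{\rm hi}\Theta_j\|\le C\varepsilon_j^{-1/2}\Delta^{p/2-\sigma}. \tag{5.4}$$
Indeed, the second term of $q_j$ controls the range of $\chi_j$. The third term, together with (5.1), controls its complement.

**Lemma 5.1.** *If $q_j(\lambda)\le2$, then the far piece $W$ of $P_{<j}VP_j$ obeys*
$$\tau|\beta|\,\|Z^{-1}W\Theta_j\|\le\varepsilon_j^4\Delta_j^{-p/2}.$$
*If also $1\le i<j$ and $q_i(\lambda)\le2$, then*
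$$\tau|\beta|\,\|\Theta_iP_iVP_j\Theta_j\|\le\varepsilon_j^4 .$$

*Proof.* By (3.2), (5.3) and (5.4),
$$\|Z^{-1}W\Theta_j\|\le C\varepsilon_j^{-1/2}\big(\Delta_j^{p/2-\sigma}+\Delta_j^{p/2-1}+\Delta_j^{-1/2}\big)\le C\varepsilon_j^{-1}\Delta_j^{-p/2-\theta}.$$
Now let $W=P_AVP_B$ be any piece, of size $\Delta$, such that $A$ meets block $i$. Then (5.2) and (5.3) hold for $P_A\Theta_i$ with the same right-hand sides. For a near piece this follows from the definition of $Y_i$. For the far piece it follows from (5.2) for the whole block $i$, because $\varepsilon_i\ge\varepsilon_j$ and $\Delta_i\le\Delta$. Thus (3.2) and (5.4) give
$$\|\Theta_iP_iW\Theta_j\|\le C\varepsilon_j^{-1}\big(\Delta^{p-\sigma}+\Delta^{(p-1)/2}\big).$$
The sum over the sizes $\Delta\ge\Delta_j^{1-p}/C$ is at most $C\varepsilon_j^{-1}\Delta_j^{-\theta}$. It remains to note that $|\beta|\Delta_j^{-\theta}\le\varepsilon_j^6$. ∎

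**Proposition 5.2.** *Let $0\le n\le\infty$, with $L^{(\infty)}=L$, and suppose that $q_j(\lambda)\le2$ for $1\le j\le n$. Let $(L^{(n)}-z)x=h$, where $\operatorname{Re}z=\lambda$. Set*
$$S=2\varepsilon_1^2\|Zx\|+2\sup_{j\ge1}\varepsilon_j^{-2}\Delta_j^{p/2}\|\Theta_jh_j\| .$$
*Then $\|\Theta_j^{-1}x_j\|\le\varepsilon_j^2\Delta_j^{-p/2}S$ for $1\le j\le n$, and $\|(1-P_0)x\|\le S$.*

*Proof.* Put $y_j=\|\Theta_j^{-1}x_j\|$ and $y_0=0$. This is a bounded sequence. We have $(L_j-z)x_j=h_j-\tau\beta P_jV(x-x_j)$ and $|L_j-z|\ge|L_j-\lambda|$. So Lemma 5.1 yields
$$y_j\le\|\Theta_jh_j\|+\varepsilon_j^4\Delta_j^{-p/2}\|Zx\|+\varepsilon_j^4y_{j-1}+\sum_{i>j}\varepsilon_i^4y_i .$$
The last two terms define a positive linear map of $y$. Its norm is at most $\frac12$ both in $\ell^\infty$ and in $\ell^\infty$ with the weight $\varepsilon_j^{-2}\Delta_j^{p/2}$, since this weight increases by a factor at most $4$ at each step. Iterating the inequality gives the first assertion. The second follows from $\|x_j\|\le\|\Theta_j\|y_j\le2\varepsilon_j^{3/2}S$. ∎

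## 6. The spectral measure, absence of continuous spectrum

Set
$$\mathcal G=\{\lambda;\ |\lambda|\le M\text{ and }q_j(\lambda)\le2\text{ for all }j\ge1\}.$$

**Proposition 6.1.** *With $C_0$ independent of $M$,*
$$\int_{\mathcal J}\mu(\mathbb R\setminus\mathcal G)\,d\tau\le C_0\beta^2M^{-2}+C\varepsilon_1^{1/2}.$$
*Moreover, $\mu$-almost every point of $\mathcal G$ is an eigenvalue of $L$.*

*Proof.* Let $0\le\phi_0\le1$ be a fixed Lipschitz function, equal to $1$ on $[-M/2,M/2]$ and supported in $[-M,M]$. Put
$$\Phi_j=\phi_0\phi_1\cdots\phi_j,\qquad a_j=\int\Phi_j\,d\mu^{(j)} .$$
Chebyshev's inequality gives $a_0\ge1-4\tau^2\beta^2\|V\|^2M^{-2}$. We claim that
$$\Big|\int\Phi_j\,d\mu^{(j)}-\int\Phi_j\,d\mu^{(j-1)}\Big|\le C\varepsilon_j^{1/2}. \tag{6.1}$$

Convolve both measures with the Poisson kernel of width $\zeta=\varepsilon_jd_j$. The Lipschitz constant of $\Phi_j$ is at most $C/d_j$, so each integral changes by at most $C(\zeta/d_j)^{1/2}=C\varepsilon_j^{1/2}$. With $z=\lambda+\mathrm i\zeta$, set
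$$x=(L^{(j)}-z)^{-1}f,\qquad x'=(L^{(j-1)}-\bar z)^{-1}f .$$
The two smoothed densities are
$$\rho=\pi^{-1}\operatorname{Im}\langle f,x\rangle=\zeta\|x\|^2/\pi,\qquad \rho'=\pi^{-1}\operatorname{Im}\langle x',f\rangle=\zeta\|x'\|^2/\pi .$$
Let $\Phi_j(\lambda)>0$. Since $1=\langle(L^{(j)}-\bar z)f,x\rangle\le C\|x\|$, we have $\|Zx\|\le C\|x\|$, and likewise for $x'$. Proposition 5.2 and Lemma 5.1 give
$$\|\Theta_j^{-1}x_j\|\le C\varepsilon_j^2\Delta_j^{-p/2}\|x\|,\qquad \tau|\beta|\,\|\Theta_jP_jVx'\|\le C\varepsilon_j^4\Delta_j^{-p/2}\|x'\| .$$
By the resolvent identity,
$$\pi|\rho-\rho'|\le\tau|\beta|\,|\langle x',Vx_j\rangle|\le C\varepsilon_j^6\Delta_j^{-p}\|x\|\|x'\|\le C\varepsilon_j^4(\rho+\rho').$$
Integration against $\Phi_j$ proves (6.1).

It follows that
$$a_j\ge a_{j-1}-\mu^{(j-1)}\{|\lambda|\le M,\ q_j>1\}-C\varepsilon_j^{1/2}.$$
By strong resolvent convergence, $\mu^{(j)}\to\mu$ weakly. The functions $\Phi_j$ are continuous and decrease to a limit not exceeding $\mathbf 1_{\mathcal G}$. Hence $\mu(\mathcal G)\ge\limsup a_j$, and Proposition 4.2 yields the first assertion.

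For $\mu$-almost every $\lambda$ we have $\int(y-\lambda)^{-2}d\mu(y)=\infty$. Take such a $\lambda\in\mathcal G$, and let $x^\zeta$ be the normalization of $(L-\lambda-\mathrm i\zeta)^{-1}f$. Then $(L-\lambda)x^\zeta\to0$ as $\zeta\downarrow0$, and $\|Zx^\zeta\|\le C$. By Proposition 5.2, $\|(1-P_0)x^\zeta\|\le\frac12$. Since $P_0Z^{-1}$ is compact, every weak limit point of $x^\zeta$ is nonzero, and it is an eigenvector. ∎

*Proof of Theorem 2.2.* Absorb $\beta$ into $V$. The set of eigenvalues is countable, so the continuous part of $\mu$ has mass at most $\mu(\mathbb R\setminus\mathcal G)$. Let $\Delta_0\to\infty$ and then $M\to\infty$. We find that $\mu$ is pure point for almost all $\tau$. Simplicity of $E_k$ has not been used, so this applies to every vector of the basis $(e^{\mathrm int}e_k)$. The last assertion follows by Fubini's theorem. ∎

## 7. Existence of the Rayleigh–Schrödinger coefficients

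From now on $0$ is a simple eigenvalue of $H$, and constants may depend on $\tau$. Put $\Pi_\Delta=\mathbf 1(|D|\ge\Delta)$. A bound $C\Delta^{a+0}$ means that every exponent greater than $a$ is allowed.

**Lemma 7.1.** *For almost all $\tau$, and for all dyadic $1\le\Delta\le\Delta'/2$,*
$$|n+\tau E_k|^{-1}\le C\langle n\rangle^{p+0}\quad\text{for }(n,k)\ne\eta, \tag{7.1}$$
$$\|Z^{-1}\Pi_{\Delta'}V(1-\Pi_\Delta)Z^{-1}\|\le C\Delta^{p/2}\Delta'^{\,-\sigma+0}, \tag{7.2}$$
$$\|(D+\tau H)^{-1}\Pi_\Delta Vf\|\le C\Delta^{p/2-\sigma+0}. \tag{7.3}$$

*Proof.* In each case we estimate a measure or an integral and apply the Borel–Cantelli lemma.

For $|n|\sim\Delta$ large, only the $O(\Delta^p)$ levels with $E_k\sim\Delta$ matter in (7.1). For each of them the set $\{\tau;\ \operatorname{dist}(\tau E_k,\mathbb Z)<a\}$ has measure $O(a)$. This proves (7.1).

For the other two bounds we use
$$\int_{\mathcal J}\langle s+\tau E\rangle^{-2}d\tau\le\frac C{\langle s\rangle}\quad(E\in\mathbb R),\qquad \sum_{k,\ |s|\ge\Delta}|\hat V_{kl}(s)|^2\le C\Delta^{-2r}.$$
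The squared Hilbert–Schmidt norm of the operator in (7.2) is
$$\sum_{k,l,s}|\hat V_{kl}(s)|^2\sum_{|n|<\Delta,\ |n+s|\ge\Delta'}\langle n+s+\tau E_k\rangle^{-2}\langle n+\tau E_l\rangle^{-2},$$
and only $|s|\ge\Delta'/2$ contributes. For the $O(\Delta^p)$ levels with $E_l\le2\Delta/\tau_1$, the inner sum is at most $C\langle s+\tau(E_k-E_l)\rangle^{-2}$, with integral $O(1/\Delta')$. For the remaining levels its integral is $O(\Delta E_l^{-2}/\Delta')$, and the sum of their $E_l^{-2}$ is $O(\Delta^{p-2})$. The total is $O(\Delta^p\Delta'^{\,-2\sigma})$, which gives (7.2).

For (7.3), consider $\Delta\le|n|<2\Delta$. By (7.1) we may replace $(n+\tau E_k)^{-2}$ by its minimum with $\Delta^{2p+0}$. The integral of this minimum is $O(\Delta^{p-1+0})$. Summing against the squared entries of $Vf$ gives $O(\Delta^{p-2\sigma+0})$. ∎

**Proposition 7.2.** *There is $\kappa>0$, depending only on $p$ and $r$ and satisfying $p+\kappa<\min\{1,\sigma\}$, with the following property. For almost all $\tau$ the vectors $g_1,\dots,g_\ell$ exist and, with $h_\nu=(D+\tau H)g_\nu$,*
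$$\|\Pi_\Delta g_\ell\|\le C\Delta^{-\kappa},\qquad \|Z^{-1}\Pi_\Delta h_\ell\|+\sum_{\nu<\ell}\|\Pi_\Delta g_\nu\|\le C\Delta^{-p-\kappa}. \tag{7.4}$$

*Proof.* We show by induction on $\nu\le\ell$ that $g_\nu$ exists and
$$\|\Pi_\Delta g_\nu\|\le C\Delta^{p(\nu-1/2)-\sigma+0}. \tag{7.5}$$
The exponent is negative by the choice of $\ell$. For $\nu=1$ this is (7.3), and (7.2) gives $\|Z^{-1}\Pi_\Delta h_1\|\le C\Delta^{-\sigma+0}$.

For $\nu\ge2$, define $h_\nu$ as $\tau$ times the right-hand side of the second equation in (2.4). By (7.2),
$$\|Z^{-1}\Pi_\Delta Vg_{\nu-1}\|\le C\Delta^{p/2-\sigma+0}\|Zg_{\nu-1}\|+C\|\Pi_{\Delta/2}\,g_{\nu-1}\| .$$
Hence $\|Z^{-1}\Pi_\Delta h_\nu\|\le C\Delta^{p(\nu-3/2)-\sigma+0}$. By (7.1), inverting $D+\tau H$ costs a factor $\Delta^{p+0}$ on each dyadic range of $|D|$. This proves (7.5). The bounds (7.4) follow, since $\sigma>p$ and $\sigma>p(\ell-\frac12)$. ∎

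## 8. Asymptotics, completion of the proof

Fix $\Delta_0$, take $M=1$ and $\delta=\min\{\theta/6,\kappa/24\}$. By Proposition 6.1,
$$\int_{\mathcal J}\mu(\mathbb R\setminus\mathcal G)\,d\tau\le C|\beta|^{\delta/2}$$
for small $\beta$. By Fubini's theorem, for almost all $\tau$ the function $|\beta|^{-1-\delta/4}\mu(\mathbb R\setminus\mathcal G)$ is integrable near $\beta=0$. Fix such a $\tau$, for which Section 7 applies as well. Let $I$ be the set of sufficiently small $\beta$ with $\mu(\mathcal G)\ge\frac12$. Then
$$|[-s,s]\setminus I|=O(s^{1+\delta/4}). \tag{8.1}$$
For $\beta\in I$, Chebyshev's inequality and Proposition 6.1 provide an eigenvalue $\lambda\in\mathcal G$ of $L$ with $|\lambda|\le C|\beta|$. Introduce the norm
$$\|h\|_*=\sup_{j\ge0}\Delta_j^{p+\kappa/2}\|Z^{-1}P_jh\| .$$

**Lemma 8.1.** *If $w\in\operatorname{Dom}L$, $w\perp f$ and $h=Q(L-\lambda)w$, then*
$$\|w\|\le C|\beta|^{\delta}\|h\|+C|\beta|^{-5\delta}\|h\|_* .$$

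*Proof.* We have $\|Zw\|\le C(\|w\|+\|h\|)$. Block $0$ has finitely many levels, so $|D+\tau H|\ge Z/C$ on $\operatorname{Ran}QP_0$. Hence
$$\|P_0w\|\le C\|Z^{-1}P_0h\|+C|\beta|\|w\| .$$
For $j\ge1$ we use (5.1), (5.2) and $\|Z^{-1/2}P_jh\|^2\le\|h\|\|Z^{-1}P_jh\|$. They give
$$\varepsilon_j^{-2}\Delta_j^{p/2}\|\Theta_jP_jh\|\le C\varepsilon_j\|h\|+C\varepsilon_j^{-5}\Delta_j^p\|Z^{-1}P_jh\| .$$
Insert this into Proposition 5.2, note that $5\delta\le\kappa/2$, and absorb the small multiples of $\|w\|$. ∎

*Proof of Theorem 2.1.* Taking $h=0$ in Lemma 8.1 shows that no eigenvector for $\lambda$ is orthogonal to $f$. Thus $\lambda$ is simple. Let $x$ be its eigenvector with $\langle f,x\rangle=1$, and set $f(\beta)=x$, $F(\beta)=\lambda/\tau$. Together with (8.1) this gives (1) and (2).

Choose a dyadic $\Delta\sim|\beta|^{-1/2}$ and put
$$g=(1-\Pi_\Delta)g_\ell,\qquad u=\sum_{\nu<\ell}\beta^\nu g_\nu+\beta^\ell g,\qquad \bar\lambda=\tau\sum_{\nu=1}^\ell\beta^\nu\lambda_\nu,\qquad w=x-u .$$
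On block $j\ge1$ we have $E_k\ge\Delta_{j-1}$. So for $\Delta'\le\tau_1\Delta_j/8$,
$$\|Z^{-1}P_jh\|\le\|Z^{-1}\Pi_{\Delta'}h\|+C\Delta_j^{-1}\|(1-\Pi_{\Delta'})h\| .$$
Use this with $\Delta'\sim\Delta_j$, distinguishing the cases $\Delta'\le\Delta$ and $\Delta'\ge2\Delta$. From (7.4) and (7.2) we obtain
$$\|\Pi_\Delta h_\ell\|_*\le C\Delta^{-\kappa/2},\qquad \|g_\nu\|_*\le C\ \ (\nu<\ell),\qquad \|g\|_*+\|QVg\|_*\le C\Delta .$$
By (2.4),
$$Q(L-\bar\lambda)u=-\beta^\ell\Pi_\Delta h_\ell+\beta^{\ell+1}v,$$
where $v$ is a combination, with bounded coefficients, of $QVg$, $g$ and $g_1,\dots,g_{\ell-1}$. Since $\lambda=\tau\beta\langle f,Vx\rangle$, we also have
$$|\lambda-\bar\lambda|\le C|\beta|\|w\|+C|\beta|^{\ell+1}.$$
Therefore the vector $h=Q(L-\lambda)w=-Q(L-\bar\lambda)u+(\lambda-\bar\lambda)Qu$ satisfies
$$\|h\|\le C|\beta|^\ell+C\beta^2\|w\|,\qquad \|h\|_*\le C|\beta|^{\ell+\kappa/4}+C|\beta|^{3/2}\|w\| .$$
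Lemma 8.1 yields $\|w\|\le C|\beta|^{\ell+\delta}$. Put $u_\ell=\sum_{\nu\le\ell}\beta^\nu g_\nu$. By (7.4), $\|x-u_\ell\|\le C|\beta|^{\ell+\delta}$, which is the expansion of the eigenvector.

Finally, $(L-\lambda)u_\ell=O(|\beta|^{\ell+1})$, and so
$$\langle u_\ell,(L-\lambda)u_\ell\rangle=\langle u_\ell-x,(L-\lambda)u_\ell\rangle=O(|\beta|^{2\ell+1+\delta}).$$
This is the expansion of the eigenvalue. The theorem follows after replacing $\delta$ by $\delta/4$ and taking countably many $\eta$ and $\mathcal J$. ∎

*Remark.* If $V\in C^\infty$, use $r=1$ in Sections 3–6 and $\kappa=(1-p)/2$ for every $\ell$. The same set $I$ then gives both expansions to all orders.

## Appendix A. A cascade of resonances

The notation in the appendices is independent of Sections 3–8. Let $0<r<p-\frac12$, $\sigma=r+\frac12$ and $\alpha=1/p-1$. Choose $\gamma>1$ with $\gamma\sigma<p$. Then choose integers $J\ge2$ and $m\ge1$ with
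$$\gamma^{J-2}\le20(2m-1),\qquad \gamma^{J-1}\ge40(J+m+1).$$
For this it suffices to take $J$ large and the least $m$ allowed by the first inequality. For small $b>0$ and $1\le j\le J$ put
$$N_j=\lceil b^{-\gamma^{j-1}/20}\rceil,\qquad \Delta_j=N_j^{1/p},\qquad \Lambda=\log(1/b).$$
*Scale $j$* consists of the simple levels $E=N_j^\alpha k$, $N_j<k\le2N_j$. Let $H'$ be the operator with all these levels, acting in a space $\mathcal H'$. The symbols $\lesssim$, $\gtrsim$ and $\approx$ ignore factors $b^{o(1)}$.

We are given a finite-dimensional space $\mathcal H_*$, a vector $e\in\mathcal H_*$ with $\|e\|\le1$, an interval $\mathcal J=[\tau_1,\tau_2]\subset\,]0,\infty[$, and a bounded Lipschitz function $\lambda_*$ on $\mathbb R$. Only $e$ may depend on $b$.

**Proposition A.1.** *There are a set $\mathcal J_b\subset\mathcal J$ and a perturbation $W=\sum_{j=1}^J(W_j+W_j^*)$ in $\mathcal H_*\oplus\mathcal H'$ with the following properties. Each $W_j$ is a trigonometric polynomial with values mapping into scale $j$. The domain of $W_j$ is scale $j-1$ for $j\ge2$, and $W_1$ factors through $\langle e,\cdot\rangle$. As $b\to0$,*
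$$|\mathcal J\setminus\mathcal J_b|\to0,\qquad (\deg W_j)^r\|W_j\|\to0 .$$
*Let $\tau\in\mathcal J_b$ and $b/2\le|\beta|\le b$. Let $L_*$ be self-adjoint in $L^2(\mathbb T)\otimes\mathcal H_*$, and let $\psi$ be a unit vector in its domain. Put $Q_\psi=1-\langle\psi,\cdot\rangle\psi$, $h_0=(L_*-\lambda_*(\tau))\psi$ and $\varphi(t)=\langle e,\psi(t)\rangle$. Suppose that*
$$h_0\perp\psi,\qquad \|h_0\|\le Cb^{m+1},\qquad \big\|\big(Q_\psi(L_*-\lambda_*(\tau))Q_\psi\big)^{-1}\big\|\le C, \tag{A.1}$$
$$\|\varphi\|_{H^1(\mathbb T)}\le Cb^m,\qquad |\varphi(0)|\ge b^m/C. \tag{A.2}$$
*Then, with $L=L_*\oplus(D+\tau H')+\tau\beta W$ and $\zeta=1/N_J$,*
$$\sup_{\lambda\in\mathbb R}\ \zeta\|(L-\lambda-\mathrm i\zeta)^{-1}\psi\|\to0\quad\text{as }b\to0, \tag{A.3}$$
*uniformly for fixed $C$.*

*Proof.* **Step 1: the frequencies.** A *site* $u=(n,E)$ is the basis vector $e^{-\mathrm int}e_E$. Put
$$u+s=(n+s,E),\qquad d(u)=\tau E-n-\lambda_*(\tau).$$
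Let $\tau(u)$ be the value of $\tau$ at which $d(u)$ vanishes. On scale $j$, $|d(u)|$ is comparable with $\Delta_j|\tau-\tau(u)|$. Call $u$ *marked* if $\tau_1/2\le\tau(u)\le2\tau_2$. Each level of scale $j$ has $O(\Delta_j)$ marked sites, all with $|n|\le C\Delta_j$.

Let $\mathcal J_b$ be the set of $\tau$ such that, for every $j$ and with $\xi=N_j^\alpha\tau$:

- $\operatorname{dist}(k\xi,\mathbb Z)\ge1/(\Lambda N_j)$ for $1\le k\le N_j$;
- $\operatorname{dist}(k\xi,\mathbb Z)>1/N_j$ for $1\le k\le N_j/\Lambda$;
- $|d(u)|\ge1/(\Lambda N_j)$ on scale $j$.

The complement has measure $O(1/\Lambda)$. By the first condition, the numbers $d(u)$ on scale $j$ are $1/(\Lambda N_j)$-separated.

The second condition implies that they come within $2\Lambda/N_j$ of every real number. Indeed, by Dirichlet's theorem the least $q$ with $\operatorname{dist}(q\xi,\mathbb Z)\le1/N_j$ lies in $]N_j/\Lambda,N_j]$. Modulo $1$, any $q$ consecutive multiples of $\xi$ then approximate, within $1/N_j$, all the points of a translate of $q^{-1}\mathbb Z$.

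**Step 2: the perturbation.** For $1\le j<J$ put
$$\varrho_j=\frac{\Lambda^2}{N_j\Delta_j},\qquad \mathcal N_j=\Lambda^2\varrho_jN_{j+1}\Delta_{j+1},\qquad w_{j+1}=(N_jN_{j+1})^{-1/2},$$
and let $w_1=N_1^{-4}$. For a marked $u$ on scale $j+1$, choose a marked $v$ on scale $j$ which minimizes $|\tau(v)-\tau(u)|$. We call $v=\pi u$ the *parent* of $u$ if two conditions hold:

- $|\tau(v)-\tau(u)|\le\varrho_j$;
- at most $\mathcal N_j$ sites $u'$ on scale $j+1$ satisfy $|\tau(v)-\tau(u')|\le\varrho_j$.

Define
$$W_1=w_1\sum_ue^{-\mathrm in(u)t}\,|e_{E(u)}\rangle\langle e|,\qquad W_{j+1}=w_{j+1}\sum_u\pm\,e^{-\mathrm i(n(u)-n(\pi u))t}\,|e_{E(u)}\rangle\langle e_{E(\pi u)}| .$$
The first sum runs over the marked sites of scale $1$, and the second over the sites of scale $j+1$ which have a parent. Thus $W_{j+1}$ connects $\pi u+s$ to $u+s$ for all $s\in\mathbb Z$. Different pairs $(u,s)$ give different entries: a nonzero shift $s$ moves $\tau(\pi u)$ by about $|s|/\Delta_j$, which is much more than both $\varrho_j$ and the displacement of $\tau(u)$.

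Clearly $\|W_1\|\le Cw_1N_1\Delta_1\le C/N_1$, so $\Delta_1^r\|W_1\|\to0$. To choose the signs we use the following bound [17]. For $d_1\times d_2$ matrices $A_i$ and independent random signs,
$$\mathbb P\Big(\Big\|\sum\pm A_i\Big\|\ge y\Big)\le(d_1+d_2)e^{-y^2/2\mathsf v},\qquad \mathsf v=\max\Big\{\Big\|\sum A_iA_i^*\Big\|,\Big\|\sum A_i^*A_i\Big\|\Big\}.$$
Here $\mathsf v\le Cw_{j+1}^2\max\{\Delta_{j+1},\Delta_j\mathcal N_j\}\lesssim\Delta_{j+1}/N_j^2$. Apply the bound at $O(\Delta_{j+1})$ equidistant times and use Bernstein's inequality for trigonometric polynomials. We obtain signs for which
$$\Delta_{j+1}^r\|W_{j+1}\|\lesssim\Delta_{j+1}^\sigma/N_j\approx N_j^{\gamma\sigma/p-1}\to0 .$$

**Step 3: the Born series.** Subtract $\lambda_*(\tau)$ from $L$. Let $|\operatorname{Re}z|\le2b^{2m}$ and $\zeta\le\operatorname{Im}z\le b^{2m}$. Since $|z|\le Cb/N_{J-1}$, Step 1 gives, on every scale $j$,
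$$|d(u)-z|^{-1}\lesssim N_j,\qquad \sum_{|d(u)|\le b^{-K}}|d(u)-z|^{-1}\lesssim N_j\quad(K\text{ fixed}). \tag{A.4}$$
Let $T$ be the compression of $L-\tau\beta W$ to $\operatorname{Ran}Q_\psi$. Put $\Theta=|T-z|^{-1/2}$ and write $T-z=\Theta^{-1}U\Theta^{-1}$, with $U$ unitary. Split $W_{j+1}=W'_{j+1}+W''_{j+1}$, where $W'_{j+1}$ contains the entries with $s=0$. By (A.4), $\|\Theta W'_{j+1}\Theta\|_{\rm HS}\lesssim1$. We claim that
$$\|\Theta W''_{j+1}\Theta\|_{\rm HS}^2=w_{j+1}^2\sum_{u,\ s\ne0}|d(u+s)-z|^{-1}|d(\pi u+s)-z|^{-1}\lesssim1/N_j. \tag{A.5}$$

Consider first the terms with $|d(\pi u+s)|\ge|s|/2$. For fixed $s$, their sum over $u$ is $\lesssim N_{j+1}/|s|$ if $|s|\le C\Delta_{j+1}$. Otherwise it is $O(N_{j+1}\Delta_{j+1}/s^2)$. Their total is therefore $\lesssim N_{j+1}$.

In the remaining terms $|d(\pi u)|$ is comparable with $|s|$. Hence $|s|\le C\Delta_j$, and $|\tau-\tau(\pi u)|$ is comparable with $|s|/\Delta_j\gg\varrho_j$. So $|d(u+s)|$ is comparable with $|s|\Delta_{j+1}/\Delta_j$. Each parent has at most $\mathcal N_j$ children. For fixed $s$ the sum is thus
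$$\lesssim\mathcal N_jN_j\Delta_j/(|s|\Delta_{j+1})\approx N_{j+1}/|s| .$$
This proves (A.5).

By (A.1) and (A.4), also $\|\Theta W_1Q_\psi\Theta\|\le1$. Thus $\mathcal M=\tau\beta\Theta Q_\psi WQ_\psi\Theta$ has norm $\lesssim b$.

Write $h=L\psi=h_0+h_1$, where $h_1=\tau\beta W_1\psi$. The entries of $h_1$ are $\tau\beta w_1$ times partial sums of the Fourier coefficients of $\varphi$. By (A.2) they are $O(b^{m+1}w_1)$. At sites with $|d(u)|\le1$ the partial sum equals $\varphi(0)+o(b^m)$, so there they are comparable with $b^{m+1}w_1$. Use (A.4) for $|d(u)|\le b^{-K}$, with $K$ large, and the norm of $h_1$ for the other sites. This gives
$$\|\Theta h_1\|\lesssim\Gamma:=b^{m+1}w_1N_1^{1/2},\qquad \|\Theta h\|\lesssim b^{m+1}.$$
Note that $\Gamma\gtrsim b^{m+6/5}$. The vector $x=(Q_\psi LQ_\psi-z)^{-1}h$ is given by the convergent series
$$x=\Theta\sum_{k\ge0}(-U^{-1}\mathcal M)^kU^{-1}\Theta h. \tag{A.6}$$

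**Step 4: amplification.** Let $\operatorname{Im}z=\zeta$. Choose $u_J$ on scale $J$ with $|d(u_J)-z|\lesssim1/N_J$. Then $|\tau-\tau(u_J)|\le\varrho_{J-1}/2$.

Suppose that $u_{j+1}$ satisfies $|\tau-\tau(u_{j+1})|\le\varrho_j/2$. By Step 1, some site $v$ on scale $j$ has $|\tau-\tau(v)|\le\varrho_j/2$. So the nearest one, $u_j$, obeys $|\tau(u_j)-\tau(u_{j+1})|\le\varrho_j$ and $|\tau-\tau(u_j)|\le2\varrho_j$. The separation in Step 1 shows that the counting condition holds too, so $u_j=\pi u_{j+1}$. Since $2\varrho_j\le\varrho_{j-1}/2$, we can continue. We obtain a chain $u_J,\dots,u_1$ with $|d(u_j)-z|\approx1/N_j$.

Evaluate the sum in (A.6) at $u_J$. The terms with $k<J-1$ vanish. The terms with $k\ge J$ add up to $\lesssim b^{J+m+1}$. For $k=J-1$, the contributions containing some $W''$ are $\lesssim b^{J-1}N_1^{-1/2}\Gamma$. What remains is the single product along the chain, and its modulus is $\approx b^{J-1}\Gamma\gtrsim b^{J+m+1/5}$. It dominates, and so
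$$\|x\|\ge|x(u_J)|\gtrsim N_J^{1/2}b^{J+m+1/5}\ge b^{-4/5}. \tag{A.7}$$

**Step 5: conclusion.** The Feshbach formula reads
$$\langle\psi,(L-z)^{-1}\psi\rangle=-\big(z+\langle h,x\rangle\big)^{-1}.$$
For $\operatorname{Im}z=\zeta$ we have $\operatorname{Im}\langle h,x\rangle=\zeta\|x\|^2$. Hence $\zeta^2\|(L-z)^{-1}\psi\|^2\le(1+\|x\|^2)^{-1}$, and (A.7) proves (A.3) for $|\lambda|\le2b^{2m}$.

For $z=\mathrm ib^{2m}$ we have $|\langle h,x\rangle|\lesssim b^{2m+2}$. So the spectral measure of $\psi$ has mass $o(1)$ outside $[-b^{2m},b^{2m}]$. As $\zeta\le b^{2m+2}$, this proves (A.3) for the other $\lambda$. ∎

## Appendix B. Proof of Theorem 2.3

In (a) and (b) we may assume $r>0$, because the classes $C^r$ are nested. We apply Proposition A.1 infinitely often. At step $i$, the space $\mathcal H_*$ is the one constructed so far, with operators $H_*$ and $V_*$. We take $\mathcal J=[1/i,i+1]$, and choose $b=b_i$ so small that $\sum_j(\deg W_j)^r\|W_j\|\le2^{-i-4}$. The resulting $V$ is of class $C^r$. The resulting $H$ obeys (2.2), since the levels of scale $j$ have indices $O(N_j)$ and spacing $N_j^\alpha$.

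**(a)** Start with the levels $E=-m,\dots,m$, with eigenvectors $e_{-m},\dots,e_m$, and let $f=e_0$. The initial perturbation has entries $1$ between neighbouring levels and $0$ elsewhere. The map $e_k\mapsto(-1)^ke_{-k}$ anticommutes with the initial $H+\beta V$. Since the dimension is odd, $0$ is an eigenvalue for every $\beta$. By regular perturbation theory its normalized eigenvector satisfies
$$\psi=f+O(\beta),\qquad \langle e_m,\psi\rangle=(-\beta)^m/m!+O(|\beta|^{m+1}).$$

At every step use this $\psi$, with $e=e_m$, $\lambda_*=0$ and $L_*=D+\tau(H_*+\beta V_*)$. The earlier steps act on $\psi$ only through $\langle e_m,\psi\rangle$. So (A.1) and (A.2) hold for small $b$, provided $\operatorname{dist}(\tau E,\mathbb Z)\ge1/C$ for the nonzero eigenvalues $E$ of $H_*$. We can therefore make the left-hand side of (A.3) smaller than $2^{-i}$ for all $b_i/2\le|\beta|\le b_i$ and all $\tau\in\mathcal J$ outside a set of measure $2^{-i}$.

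Take all later steps so small that their total norm is below the current $\zeta$. By the resolvent identity they change that left-hand side by at most $(i+1)b_i$, which we may suppose smaller than $2^{-i}$. Any normalized eigenvector $x$ of the final operator $L$, with eigenvalue $\lambda$, satisfies
$$|\langle f,x\rangle|\le\zeta\|(L-\lambda-\mathrm i\zeta)^{-1}\psi\|+\|f-\psi\| .$$
The Borel–Cantelli lemma proves (a).

**(b)** We use semicontinuity, in the spirit of [14]. For a probability measure put $\Phi(\mu)=\sum_\lambda\mu(\{\lambda\})^2$. This is the mass of the diagonal for $\mu\otimes\mu$, so $\Phi$ is upper semicontinuous under weak convergence. Start with $\mathcal H_*=\mathbb Cf$ and $H_*=V_*=0$. Before step $i$, let $L_*=D+\tau(H_*+V_*)$, and let $\mu_i$ be the spectral measure of $f$ for $L_*$.

By Rellich's theorem [12], the eigenvalues and eigenvectors of $L_*$ can be chosen analytic in $\tau$. The monodromy matrix is entire in $\tau$ and equals $1-2\pi\mathrm i\tau(H_*+\hat V_*(0))+O(\tau^2)$. The gaps of $H_*$ are at least $1$ and $\|V_*\|<\frac14$, so $H_*+\hat V_*(0)$ has a simple spectrum. Hence the eigenvalues of $L_*$ are simple outside a discrete set of $\tau$.

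Choose a unit vector $e_*$ such that $\langle e_*,\psi(0)\rangle$ does not vanish identically on any branch $\psi$ of eigenvectors. After removing a set of small measure from $\mathcal J$, we are left with finitely many disjoint compact sets. On each of them a single branch $(\lambda_*,\psi)$ carries the largest atom of $\mu_i$, is simple, and has $\langle e_*,\psi(0)\rangle\ne0$. Extend $\lambda_*$ to a bounded Lipschitz function. Apply Proposition A.1 with $e=b^me_*$ and $\beta=b$, and add $bW$ to $V_*$.

As $b\to0$, the new measure $\mu_{i+1}$ tends weakly to $\mu_i$, and its atoms near $\lambda_*$ tend to zero uniformly. For the component of $f$ along $\psi$ this follows from (A.3). For the rest of $f$ it follows from $\|bW\|\to0$, since its spectrum for $L_*$ stays away from $\lambda_*$. As $\mu_i(\{\lambda_*\})\ge\Phi(\mu_i)$, we can choose $b$ so that
$$\Phi(\mu_{i+1})\le\Phi(\mu_i)-\Phi(\mu_i)^2+2^{-i}$$
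outside a subset of $\mathcal J$ of measure $2^{-i}$. By semicontinuity, we can take the later steps so small that the final measure obeys $\Phi(\mu)\le\Phi(\mu_{i+1})+2^{-i}$ outside another such subset. For almost all $\tau$ it follows that $\sum_i\Phi(\mu_i)^2<\infty$, and hence $\Phi(\mu)=0$.

**(c)** Here $r\ge0$ and $0<p<1$ are arbitrary. Let $H$ have the level $0$, with eigenvector $f=e_0$, and the levels $N_j^\alpha k$, $N_j<k\le2N_j$, where now $N_j=4^j$, $j\ge1$. Put $\Delta_j=N_j^{1/p}$, $w_j=j^{-3-r}N_j^{-1/2}\Delta_j^{-\sigma}$ and
$$W_j=w_j\sum_{E\text{ in scale }j}\ \sum_{1\le n\le j\Delta_j}\epsilon_ne^{-\mathrm int}\,|e_E\rangle\langle e_0| .$$
Here $\epsilon_n=\pm1$ is the Rudin–Shapiro sequence, for which $|\sum_{n\le N}\epsilon_ne^{\mathrm int}|\le C\sqrt N$. Then $(\deg W_j)^r\|W_j\|\le Cj^{-2}$, so that
$$V=1-|e_0\rangle\langle e_0|+\sum_j(W_j+W_j^*)$$
is of class $C^r$.

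Use the density argument of Step 1 with $\Lambda=j^2$ and $\lambda_*=0$. For almost all $\tau$ and all large $j$ it gives a site $u=(n,E)$ on scale $j$ with $1\le n\le j\Delta_j$ and $0<|d(u)|\le2j^2/N_j$.

Suppose that $g_1,\dots,g_\nu$ exist. They lie in $\operatorname{Dom}K$, so their components on the level $0$ have summable Fourier coefficients. Hence $(W_jg_i)(u)=O(w_j)$. Since $\lambda_1=0$, induction in (2.4) gives
$$g_\nu(u)=\epsilon_nw_j\,(-\tau/d(u))^\nu\,\big(1+O(d(u))\big).$$
Up to a power of $j$, its modulus is at least $N_j^{\nu-1/2-\sigma/p}$. This is unbounded if $\nu>\sigma/p+\frac12$, which contradicts $g_\nu\in\mathcal K$. ∎
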